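\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal frequency data for a random source]{Minimal frequency data for the inverse random source problem of biharmonic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R60, 60G15}
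\keywords{inverse random source problem, biharmonic operator, single realization, phaseless data, self-averaging}

\begin{abstract}
We characterize the sets of wavenumbers at which one realization of a biharmonic wave identifies the microlocally isotropic Gaussian source that radiates it. In every dimension $d\ge2$ and for sources of every real order, the magnitude of the field on an open set determines both the order and the strength almost surely if and only if the set of wavenumbers is infinite. The main tool is an almost sure error bound for averages of the intensity over small windows in space and frequency. It remains valid without any averaging in frequency, and its condition on the size of the window is sharp. If the wavenumbers have a finite accumulation point, the data also determine the realization of the source up to its sign, and hence anisotropic principal symbols.
\end{abstract}

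\maketitle

\section{Introduction}

In an inverse random source problem, statistical properties of a source are to be found from the waves that it emits. When the experiment cannot be repeated with independent samples, the expectation has to be replaced by an average within a single sample. Since the work of Lassas, P\"aiv\"arinta, and Saksman \cite{LPS08} on random potentials, this average has been taken over a long band of high frequencies. The purpose of this paper is to find out how much of that information is needed.

We work with the model of flexural waves
\begin{equation}\label{eq:model}
\Delta^2u-k^4u=f\quad\text{in }\R^d,\qquad d\ge2,\quad k>0,
\end{equation}
together with the radiation conditions
\begin{equation}\label{eq:rad}
\partial_ru-\ii ku=o(r^{\frac{1-d}2}),\quad \partial_r\Delta u-\ii k\Delta u=o(r^{\frac{1-d}2}),\qquad r=|x|\to\infty.
\end{equation}
Here $f$ is a real centered Gaussian field in a bounded domain $D$. Its covariance is a pseudo-differential operator with principal symbol $a(y,\xi/|\xi|)|\xi|^{-m}$ (cf. Assumption \ref{as:f}). If $a=\mu(y)$, then $f$ is called microlocally isotropic of order $-m$ with strength $\mu$. The field is observed in a bounded domain $U$ with $r_0:=\dist(D,U)>0$. We write
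\begin{equation}\label{eq:I}
\cI(x):=c_d\int_D\frac{a(y,\theta(x,y))}{|x-y|^{d-1}}dy,\qquad \theta(x,y):=\frac{y-x}{|y-x|},\qquad c_d:=\frac1{16(2\pi)^{d-1}}.
\end{equation}

For isotropic sources with $d=2,3$ and a known $m\in(d-6,d]$, the main theorem of Li and Wang \cite{LW22} states that, for each $x\in U$,
\begin{equation}\label{eq:LW}
\lim_{T\to\infty}\frac1T\int_T^{2T}k^{m+7-d}|u(x;k)|^2dk=\cI(x)\quad\text{almost surely},
\end{equation}
and that $\cI|_U$ determines $\mu$. Averages over growing frequency bands also underlie the single-realization results for acoustic and elastic waves \cite{LHL20}, Schr\"odinger equations \cite{CHL19,LLM21}, far-field patterns of several wave models including \eqref{eq:model} \cite{LLW22}, and the fractional Helmholtz equation \cite{LL26}.

Later work has concentrated on stability. Wang, Xu, and Zhao \cite{WXZ24} treated \eqref{eq:model} with a potential for $m>d-1$. They used analytic continuation to work with far-field correlations on a finite interval of frequencies. In \cite{WXZ25} they obtained a probabilistic stability estimate for a random potential from one realization of multi-frequency far-field data. Stability at a single frequency is known when ensemble correlations are available \cite{LLiW24,LLL24,MH26}, and reconstructions from finitely many independent experiments are analyzed in \cite{QXZ26}. These stability results use the phase of the field, and they require either an interval of frequencies or repeated sampling.

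Our first result gives the exact condition on the frequencies for one realization without phase.

\begin{theorem}\label{tm:main}
Let $d\ge2$ and $\cK\subset(0,\infty)$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The set $\cK$ is infinite.
\item[(ii)] There is a map $\mathcal R$, depending only on $D$, $U$, and $\cK$, such that for every $m\in\R$ and every microlocally isotropic source of order $-m$ with strength $\mu$,
\[
\mathcal R\big(\{|u(x;k)|\}_{x\in U,\,k\in\cK}\big)=(m,\mu)\quad\text{almost surely}.
\]
\end{itemize}
If $\cK$ has a bounded infinite subset, then for every source satisfying Assumption \ref{as:f}, isotropic or not, the same data almost surely determine $m$, $a$, and the realization of $f$ up to its sign.
\end{theorem}

Thus a sequence $k_j\to\infty$ suffices however sparse it is. For such a sequence no band average can be formed, and analytic continuation is not available either (cf. Remark \ref{rk:sparse}). We average in space instead. Let $B=[-\frac12,\frac12]^d$ and $\rho_0=r_0/(4\sqrt d)$. For
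\begin{equation}\label{eq:window}
x\in U,\qquad T\ge2,\qquad 0\le\rho\le\rho_0,\qquad 0\le L\le T,
\end{equation}
define
\begin{align*}
\cA=\cA(x,T,\rho,L)&:=\int_0^1\int_B(T+Lt)^{m+7-d}|u(x+\rho s;T+Lt)|^2dsdt,\\
N&:=(1+\rho T)^{d-1}(1+L).
\end{align*}
The quantity $\cA$ is the mean of the scaled intensity over a cube of side $\rho$ and the band $[T,T+L]$. Either of them may reduce to a point.

\begin{theorem}\label{tm:formula}
Let $d\ge2$, $m\in\R$, and let $f$ satisfy Assumption \ref{as:f}.
\begin{itemize}
\item[(i)] There are a deterministic constant $C$ and an almost surely finite random number $T_0$ such that
\begin{equation}\label{eq:rate}
|\cA(x,T,\rho,L)-\cI(x)|\le C\Big(\sqrt{\frac{\log T}N}+\frac{\log T}N+\frac1T+\rho^2\Big)
\end{equation}
simultaneously for all parameters \eqref{eq:window} with $T\ge T_0$.
\item[(ii)] Let $f$ be microlocally isotropic. Then $C^{-1}\le N\Var\cA\le C$ for all parameters \eqref{eq:window} with $T$ large. If $\rho$ and $L$ are deterministic functions of $T$ with $N=O(\log T)$, then for each $x\in U$,
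\[
\limsup_{T\to\infty}\cA(x,T,\rho(T),L(T))>\cI(x)\quad\text{almost surely}.
\]
\end{itemize}
\end{theorem}

The choice $\rho=0$, $L=T$ gives \eqref{eq:LW} for all $d$ and $m$, uniformly in $x$, with the error $O(\sqrt{\log T/T})$. The band $[T,2T]$ can be shortened to $[T,T+L]$ if $L/\log T\to\infty$, but not if $L=O(\log T)$. The choice $L=0$ gives a formula in which each term involves only one frequency:
\begin{equation}\label{eq:single}
\lim_{k\to\infty}k^{m+7-d}\int_B|u(x+k^{-\frac12}s;k)|^2ds=\cI(x)\quad\text{uniformly in }x\in U,\text{ almost surely}.
\end{equation}

To our knowledge both theorems are new, but several ingredients have earlier origins. The number $N$ counts the speckles in the window, and the rule that averaging reduces the variance by this number is familiar in optics \cite{G07}. Spatial averages replace ensemble averages in the passive imaging method of Fei and Garnier \cite{FG26}. The threshold $\log T$ is an analogue of the Erd\H os--R\'enyi law \cite{ER70}. The step from $\cI$ to $\mu$ follows the argument with iterated Laplacians in \cite{LPS08,LHL20}, and our counterexamples rest on the classical nonradiating sources \cite{BC77}. Phaseless multi-frequency data for deterministic biharmonic sources were studied in \cite{CGZ24}. Our phase retrieval, Theorem \ref{tm:phase}, needs no reference source.

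Section \ref{sec:pre} collects the facts about the source and the fundamental solution. In Section \ref{sec:direct} we solve the direct problem and compute the correlations of the field. Both theorems are proved in Section \ref{sec:inverse}. Section \ref{sec:white} shows that finitely many frequencies are insufficient even for white noise sources, and Section \ref{sec:co} contains closing comments.

\section{Preliminaries}\label{sec:pre}

We first fix some notation. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $c,C$ denote positive deterministic constants that are independent of $k$ and of the parameters \eqref{eq:window}. Choose a real $\chi\in C_0^\infty(\R^d)$ that equals one near $\overline D$ and is supported within distance $r_0/2$ of $D$. Put $U_1=\{x:\dist(x,U)\le r_0/4\}$, so that $|x-y|\ge r_0/4$ for $x\in U_1$ and $y\in\supp\chi$.

A smooth function of $y$ that depends on further parameters is called a \emph{bounded amplitude} if it is supported in $\supp\chi$ and each of its $y$-derivatives is bounded uniformly in the parameters. Let $A$ be a bounded amplitude. Let $\Psi$ be a real phase which satisfies $|\nabla\Psi|\ge c\Lambda$ and $|\partial^\alpha\Psi|\le C_\alpha\Lambda$, $|\alpha|\ge1$, on $\supp A$ for some $\Lambda\ge0$. Integration by parts (cf. \cite[Theorem 7.7.1]{H90}) gives
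\begin{equation}\label{eq:nsp}
\Big|\int e^{\ii\Psi(y)}A(y)dy\Big|\le C_n(1+\Lambda)^{-n},\qquad n\in\mathbb N.
\end{equation}

\subsection{Gaussian random sources}

Let $S^{-m}$ be the class of smooth functions on $\R^d\times\R^d$ with $|\partial_y^{\alpha'}\partial_\xi^\alpha\sigma(y,\xi)|\le C_{\alpha,\alpha'}(1+|\xi|)^{-m-|\alpha|}$.

\begin{assumption}\label{as:f}
The source $f$ is a real centered Gaussian random distribution supported in $\overline D$, and $\E[\langle f,\varphi\rangle\langle f,\psi\rangle]=\langle\cQ\varphi,\psi\rangle$ for all test functions, where
\[
\cQ\varphi(y)=\frac1{(2\pi)^d}\int e^{\ii y\cdot\xi}\sigma(y,\xi)\hat\varphi(\xi)d\xi,\qquad\sigma\in S^{-m},\quad m\in\R.
\]
There is a nonnegative $a\in C_0^\infty(D\times\mathbb S^{d-1})$, $a\not\equiv0$, such that $\sigma(y,\xi)-a(y,\xi/|\xi|)|\xi|^{-m}$ satisfies the estimates of $S^{-m-1}$ for $|\xi|\ge1$.
\end{assumption}

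By a microlocally isotropic source we mean one that satisfies Assumption \ref{as:f} with $a=\mu(y)$. The condition $a\not\equiv0$ makes $m$ well defined. It is not used in the proof of Theorem \ref{tm:formula}(i).

The next lemma is the first term of the standard expansion of a pseudo-differential operator acting on an oscillating function. We prove it in order to record the uniformity.

\begin{lemma}\label{lm:wkb}
Let $\beta$ be a bounded amplitude, $x\in U_1$, and $k\ge1$. For $|y-x|>r_0/8$,
\[
k^m\cQ\big(e^{\ii k|x-\cdot|}\beta\big)(y)=e^{\ii k|x-y|}\big[a(y,\theta(x,y))\beta(y)+k^{-1}R(y)\big],
\]
where $R$ and each of its $y$-derivatives are uniformly bounded.
\end{lemma}

\begin{proof}
Let $\psi(y)=\psi_0(y-x)$, where $\psi_0$ is real and smooth and $\psi_0(y)=|y|$ for $|y|\ge r_0/8$. By \eqref{eq:nsp}, the Fourier transform of $e^{\ii k\psi}\beta$ is $O((k+|\xi|)^{-n})$ for every $n$ when $|\xi|/k\notin[\frac12,2]$. Take $\kappa\in C_0^\infty(\R^d\setminus\{0\})$ with $\kappa=1$ on $\{\frac12\le|\xi|\le2\}$. Replacing $\sigma(y,\xi)$ by $\kappa(\xi/k)\sigma(y,\xi)$ then causes an error all of whose derivatives are $O(k^{-n})$ for every $n$.

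Write $\psi(z)-\psi(y)=(z-y)\cdot\Theta$ with $\Theta=\int_0^1\nabla\psi(y+\tau(z-y))d\tau$, and substitute $\xi=k\Theta+\zeta$. Up to the above error,
\[
k^me^{-\ii k\psi(y)}\cQ(e^{\ii k\psi}\beta)(y)=\frac1{(2\pi)^d}\int\!\!\int e^{\ii(y-z)\cdot\zeta}p(y,z,\zeta/k)\,dz\,d\zeta,
\]
where $p(y,z,w)=k^m\kappa(\Theta+w)\sigma(y,k(\Theta+w))\beta(z)$. Every derivative of $p$ is uniformly bounded, and $p=0$ for $z\notin\supp\chi$. We have $p(y,z,w)=p(y,z,0)+w\cdot q(y,z,w)$, where $q$ has the same two properties.

By Fourier inversion, the first term contributes $p(y,y,0)=k^m\sigma(y,k\theta)\beta(y)$. This differs from $a(y,\theta)\beta(y)$ by $k^{-1}$ times a bounded amplitude. In the second term, the $z$-integral of $e^{-\ii z\cdot\zeta}q(y,z,\zeta/k)$ and its $y$-derivatives are $O((1+|\zeta|)^{-n})$ for every $n$. Hence this term is $O(k^{-1})$ together with all its $y$-derivatives.
\end{proof}

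We also need two facts about a centered Gaussian vector $Y$ in a real separable Hilbert space. If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of its covariance operator, then $\|Y\|^2$ has the law of $\sum_j\lambda_j\xi_j^2$ with independent standard normal $\xi_j$. In particular, $\Var\|Y\|^2=2\sum_j\lambda_j^2$. The inequality of Laurent and Massart \cite[Lemma 1]{LM00}, which passes to infinite sums by a limit, reads
\begin{equation}\label{eq:LM}
\PP\Big(\big|\|Y\|^2-\E\|Y\|^2\big|>2\Big(\tau\sum_j\lambda_j^2\Big)^{\frac12}+2\tau\lambda_1\Big)\le2e^{-\tau},\qquad\tau>0.
\end{equation}
Next, if $(Y,\tilde Y)$ is jointly centered Gaussian and $F,\tilde F$ are bounded Lipschitz functions, then
\begin{equation}\label{eq:cov}
|\Cov(F(Y),\tilde F(\tilde Y))|\le{\rm Lip}(F)\,{\rm Lip}(\tilde F)\sup_{\|g\|=\|\tilde g\|=1}\big|\E[(Y,g)(\tilde Y,\tilde g)]\big|.
\end{equation}
For smooth functions in finite dimensions, this follows by taking $X=(Y,\tilde Y)$ in the identity
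\[
\Cov(F(X),\tilde F(X))=\int_0^1\E\big(\Sigma_X\nabla F(X),\nabla\tilde F(\tau X+\sqrt{1-\tau^2}X')\big)d\tau,
\]
where $\Sigma_X$ is the covariance of $X$ and $X'$ is an independent copy (cf. \cite[Section 2.1]{AT07}). The general case follows by finite-dimensional projection and mollification.

\subsection{The fundamental solution}

Let $\nu=\frac{d-2}2$ and $\phi(z)=(2\pi)^{-\frac d2}z^\nu K_\nu(z)$, where $K_\nu$ is the Macdonald function. The functions $r^{2-d}\phi(-\ii kr)$ and $r^{2-d}\phi(kr)$ are the outgoing fundamental solution of $-\Delta-k^2$ and the decaying fundamental solution of $-\Delta+k^2$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_k(x)=\frac{r^{2-d}}{2k^2}\big[\phi(-\ii kr)-\phi(kr)\big],\qquad r=|x|,
\end{equation}
satisfies $(\Delta^2-k^4)\Phi_k=\delta$ and \eqref{eq:rad}.

By the asymptotics of $K_\nu$ \cite[9.7.2]{AS92}, we have $\phi(z)=z^{\frac{d-3}2}e^{-z}h(z)$ with $h(z)=\frac12(2\pi)^{\frac{1-d}2}+O(|z|^{-1})$ for $|\arg z|\le\frac{3\pi}4$ and $|z|\ge c$. Cauchy's estimates give $|h^{(j)}(z)|\le C_j|z|^{-j}$ for $|\arg z|\le\frac\pi2$ and $|z|\ge2c$. It follows that
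\begin{equation}\label{eq:b}
k^{\frac{7-d}2}\Phi_k(x)=e^{\ii kr}b(r,k),\qquad|\partial_r^j\partial_k^lb|\le C_{j,l},\qquad|b|^2=c_dr^{1-d}+O(k^{-1}),
\end{equation}
for $k\ge1$ and $r$ in any compact subset of $(0,\infty)$.

The series for $K_\nu$ and $I_\nu$ \cite[9.6.2, 9.6.10, 9.6.11]{AS92} show that
\begin{equation}\label{eq:series}
\phi(z)=\begin{cases}\sum_{n\ge0}e_nz^n,&d\text{ odd},\\ \phi_0(z)+\log z\sum_{n\ge0}e_nz^n,&d\text{ even},\end{cases}
\end{equation}
where the series and $\phi_0$ are entire, the $e_n$ are real, and
\begin{equation}\label{eq:en}
e_n\ne0\quad\text{for all even }n\ge d.
\end{equation}
Indeed, the even part of $\sum e_nz^n$ is a nonzero multiple of $z^\nu I_{-\nu}(z)$ for odd $d$ and of $z^\nu I_\nu(z)$ for even $d$.

\section{The direct problem}\label{sec:direct}

Since the coefficients are constant, the direct problem can be solved without any restriction on $m$.

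\begin{theorem}\label{tm:direct}
For every distribution $f$ supported in $\overline D$, the problem \eqref{eq:model}--\eqref{eq:rad} has the unique distributional solution $u=\Phi_k*f$, which is smooth outside $\overline D$. If $f$ satisfies Assumption \ref{as:f} and $\gamma>\frac{d-m}2$, then $\E\|f\|_{H^{-\gamma}}^2<\infty$ and $u\in H^{4-\gamma}_{loc}(\R^d)$ almost surely.
\end{theorem}

\begin{proof}
The convolution solves \eqref{eq:model}. Outside $\overline D$ it equals $\langle f,\Phi_k(x-\cdot)\rangle$, and it inherits \eqref{eq:rad} from $\Phi_k$ and its derivatives. The difference $w$ of two solutions is smooth by ellipticity. The function $(\Delta-k^2)w$ is an entire radiating solution of the Helmholtz equation, so it vanishes. Green's formula then gives $\int_{|x|=r}\overline w\partial_rw=\int_{|x|<r}(|\nabla w|^2+k^2|w|^2)$. This number is real, and hence
\[
\int_{|x|=r}|\partial_rw-\ii kw|^2=\int_{|x|=r}(|\partial_rw|^2+k^2|w|^2)\ge2k^3\int_{|x|<r}|w|^2.
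\]
Letting $r\to\infty$ yields $w=0$.

As $\cQ:H^{-m/2}\to H^{m/2}$ is bounded, we have $\E|\hat f(\xi)|^2\le C\|\chi e^{\ii\xi\cdot y}\|_{H^{-m/2}}^2\le C(1+|\xi|)^{-m}$. The remaining claims follow by integration in $\xi$ and elliptic regularity.
\end{proof}

From now on we use the scaled field $Z(x,k):=k^{\frac{m+7-d}2}u(x;k)$ for $x\in U_1$ and $k\ge1$. For a bounded amplitude $\beta$, let
\[
X(\beta;x,k):=k^{\frac m2}\langle f,e^{\ii k|x-\cdot|}\beta\rangle.
\]
By \eqref{eq:b}, $Z(x,k)=X(\beta_{x,k};x,k)$ with the bounded amplitude $\beta_{x,k}(y)=\chi(y)b(|x-y|,k)$. In particular, for a fixed $\gamma>\frac{d-m}2$ there is $p\ge0$ such that
\begin{equation}\label{eq:path}
|Z(x,k)|+|\nabla_{x,k}Z(x,k)|\le Ck^p\|f\|_{H^{-\gamma}}.
\end{equation}

\begin{lemma}\label{lm:corr}
Let $x,\tilde x\in U_1$ and $k,\tilde k\ge1$ with $\frac18\le k/\tilde k\le8$. Let $X=X(\beta;x,k)$ and $\tilde X=X(\tilde\beta;\tilde x,\tilde k)$ for bounded amplitudes $\beta,\tilde\beta$. Then
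\begin{equation}\label{eq:corr}
\E\big[X\overline{\tilde X}\big]=\int e^{\ii\Psi_-}A_-dy,\quad\E[X\tilde X]=\int e^{\ii\Psi_+}A_+dy,\quad\Psi_\pm=k|x-y|\pm\tilde k|\tilde x-y|,
\end{equation}
where $A_\pm$ are bounded amplitudes supported in $\supp\tilde\beta$. Moreover,
\begin{equation}\label{eq:mean}
\E|Z(x,k)|^2=\cI(x)+O(k^{-1}),\qquad\E|\partial_x^\alpha Z|^2\le C_\alpha k^{2|\alpha|},\qquad\E|\partial_kZ|^2\le C,
\end{equation}
uniformly for $x\in U_1$.
\end{lemma}

\begin{proof}
Lemma \ref{lm:wkb} gives \eqref{eq:corr} with $A_+=(\tilde k/k)^{m/2}(a\beta+k^{-1}R)\tilde\beta$. Since $f$ is real, $A_-$ is the same expression with $\tilde\beta$ conjugated. Taking $X=\tilde X=Z(x,k)$ and using \eqref{eq:b}, we get the first formula in \eqref{eq:mean}. The other two follow because $k^{-|\alpha|}\partial_x^\alpha Z$ and $\partial_kZ$ are again of the form $X(\beta;x,k)$ with bounded amplitudes.
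\end{proof}

\section{The inverse problem}\label{sec:inverse}

The first two subsections prove Theorem \ref{tm:formula}. The last three treat unbounded, bounded infinite, and finite sets of frequencies, and together they prove Theorem \ref{tm:main}.

\subsection{The reconstruction formula}

Regard $L^2(B\times[0,1];\mathbb C)$ as a real Hilbert space with $(g,\tilde g)=\Re\int g\overline{\tilde g}$. For parameters \eqref{eq:window}, the function
\[
Y(s,t):=Z(x+\rho s,T+Lt)
\]
is a centered Gaussian vector in this space, and $\cA=\|Y\|^2$. Let $\Sigma$ be its covariance operator, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Since $\cI$ is smooth and $B$ is symmetric, \eqref{eq:mean} gives
\begin{equation}\label{eq:trace}
\sum_j\lambda_j=\E\cA=\cI(x)+O(T^{-1}+\rho^2).
\end{equation}
The key estimate says that no single mode carries more than $C/N$ of this energy.

\begin{lemma}\label{lm:top}
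For all parameters \eqref{eq:window}, $\lambda_1\le C/N$ and $\sum_j\lambda_j^2\le C/N$.
\end{lemma}

\begin{proof}
The second bound follows from the first and \eqref{eq:trace}. Since $\lambda_1=\sup_{\|g\|=1}\E(Y,g)^2$, it is enough to prove
\begin{equation}\label{eq:weak}
\E\Big|\int_0^1\int_BY\overline g\,dsdt\Big|^2\le\frac CN\|g\|^2.
\end{equation}
Let $\omega_1,\dots,\omega_d$ be a smooth partition of unity on $\mathbb S^{d-1}$ with $|\theta_j|\ge1/(2\sqrt d)$ on $\supp\omega_j$. Write $z=x+\rho s$ and $k=T+Lt$. Then $Y=\sum_jY_j$, where
\[
Y_j(s,t)=X\big(\omega_j(\theta(x,\cdot))\beta_{z,k};z,k\big).
\]
It suffices to prove \eqref{eq:weak} for each $Y_j$, and after relabeling the coordinates we may take $j=d$. On the support of the amplitude of $Y_d$ we have $|y_d-x_d|\ge r_0/(4\sqrt d)$. Hence
\begin{equation}\label{eq:trans}
|y_d-z_d|\ge r_0/(8\sqrt d)\quad\text{for all }z\in x+\rho B.
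\end{equation}

Consider two points $(s,t)$ and $(\tilde s,\tilde t)$ with $s=(s',s_d)$ and $\tilde s=(\tilde s',s_d)$, so that $z_d=\tilde z_d$. Put $\theta=\theta(z,y)$ and $\tilde\theta=\theta(\tilde z,y)$. By \eqref{eq:trans}, $|\theta_d|,|\tilde\theta_d|\ge c$. The identity
\[
\tilde z-z=(y_d-z_d)\Big(\frac\theta{\theta_d}-\frac{\tilde\theta}{\tilde\theta_d}\Big)
\]
therefore shows that $|z-\tilde z|\le C|\theta-\tilde\theta|$. For $\Psi=k|z-y|-\tilde k|\tilde z-y|$ and $\Lambda=|k-\tilde k|+T|z-\tilde z|$ we obtain
\[
|\nabla_y\Psi|^2=(k-\tilde k)^2+k\tilde k|\theta-\tilde\theta|^2\ge c\Lambda^2.
\]
Writing $\Psi=(k-\tilde k)|z-y|+\tilde k(|z-y|-|\tilde z-y|)$, we also see that $|\partial_y^\alpha\Psi|\le C_\alpha\Lambda$. Now \eqref{eq:corr} and \eqref{eq:nsp} with $n=d+2$ give
\[
\big|\E\big[Y_d(s',s_d,t)\overline{Y_d(\tilde s',s_d,\tilde t)}\big]\big|\le C(1+\rho T|s'-\tilde s'|)^{-d}(1+L|t-\tilde t|)^{-2}.
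\]
The integral of the right-hand side over $(\tilde s',\tilde t)\in[-\frac12,\frac12]^{d-1}\times[0,1]$ is at most $C/N$. By Schur's test, for each fixed $s_d$,
\[
\E\Big|\int\!\!\int Y_d\overline g\,ds'dt\Big|^2\le\frac CN\int\!\!\int|g|^2ds'dt.
\]
The Cauchy--Schwarz inequality in $s_d\in[-\frac12,\frac12]$ yields \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:formula}(i)]
For a large integer $n$, let $\mathcal P_n\subset\R^{d+3}$ be the set of parameters $v=(x,T,\rho,L)$ in \eqref{eq:window} with $n\le T\le n+1$. Its diameter is $O(n)$. With $p$ from \eqref{eq:path}, it therefore contains an $n^{-2p-2}$-net $\mathcal P_n'$ of at most $n^q$ points, where $q$ does not depend on $n$. Apply \eqref{eq:LM} with $\tau=(q+2)\log n$ and Lemma \ref{lm:top}. Outside an event of probability at most $2n^{-2}$,
\begin{equation}\label{eq:net}
|\cA(v')-\E\cA(v')|\le C\Big(\sqrt{\frac{\log n}{N(v')}}+\frac{\log n}{N(v')}\Big)\quad\text{for all }v'\in\mathcal P_n'.
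\end{equation}
By the Borel--Cantelli lemma, almost surely \eqref{eq:net} holds for all large $n$.

Given $v\in\mathcal P_n$, choose $v'\in\mathcal P_n'$ with $|v-v'|\le n^{-2p-2}$. The values of $\rho T$ and of $L$ at these points differ by $O(n^{-1})$, so $N(v)\le CN(v')$. By \eqref{eq:path},
\[
|\cA(v)-\cA(v')|+|\E\cA(v)-\E\cA(v')|\le Cn^{-2}\big(\|f\|_{H^{-\gamma}}^2+\E\|f\|_{H^{-\gamma}}^2\big).
\]
Almost surely, this is less than $1/T$ for all large $n$. Combining it with \eqref{eq:net} and \eqref{eq:trace} gives \eqref{eq:rate}.
\end{proof}

\subsection{Sharpness of the window}

In this subsection $f$ is microlocally isotropic, so that $\cI\ge c$ on $U_1$. We first show that $O(N)$ modes carry a fixed part of the energy.

\begin{lemma}\label{lm:rank}
There is $c_1>0$ such that, for all parameters \eqref{eq:window} with $T$ large, $\lambda_1+\cdots+\lambda_n\ge c_1$ for some integer $n\le CN$.
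\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\eta(s)$ with $0\le\eta\le1$ and compact support in the interior of $B$. By \eqref{eq:mean}, $\E\|\eta Y\|^2\ge2c_1>0$ for large $T$. Let $R\ge1$, and divide $[0,1]$ into $\lceil R(1+L)\rceil$ equal intervals $J_l$ with left endpoints $t_l$. Since $\E|\partial_tY|^2\le CL^2$,
\begin{equation}\label{eq:time}
\E\|Y(\cdot,t)-Y(\cdot,t_l)\|_{L^2(B)}^2\le CR^{-2},\qquad t\in J_l.
\end{equation}
Put $\kappa_l=\rho(T+Lt_l)$. Equation \eqref{eq:model} gives $(\Delta_s^2-\kappa_l^4)Y(\cdot,t_l)=0$. The commutator $[\Delta_s^2,\eta]$ has order three, so \eqref{eq:mean} implies
\[
\E\big\|(\Delta_s^2-\kappa_l^4)(\eta Y(\cdot,t_l))\big\|_{L^2(B)}^2\le C(1+\kappa_l)^6.
\]
If $\xi\in2\pi\mathbb Z^d$ and $||\xi|-\kappa_l|>R$, then $||\xi|^4-\kappa_l^4|\ge cR(1+\kappa_l)^3$. By Parseval's identity, these Fourier modes contribute at most $CR^{-2}$ to $\E\|\eta Y(\cdot,t_l)\|_{L^2(B)}^2$.

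Let $\Pi$ be the orthogonal projection onto the complex span of the functions $e^{\ii\xi\cdot s}\mathbf 1_{J_l}(t)$ with $\xi\in2\pi\mathbb Z^d$ and $||\xi|-\kappa_l|\le R$. The last estimate and \eqref{eq:time} give $\E\|(I-\Pi)\eta Y\|^2\le CR^{-2}$. Fix $R$ so that this is at most $c_1$. Each of the shells contains at most $C(1+\kappa_l)^{d-1}$ lattice points, and $\kappa_l\le2\rho T$. Hence the real rank $n$ of $\Pi$ is at most $CN$. Finally, $0\le\eta\Pi\eta\le I$ and $\tr(\eta\Pi\eta)\le n$, so
\[
c_1\le\E\|\Pi\eta Y\|^2=\tr(\Sigma\,\eta\Pi\eta)\le\lambda_1+\cdots+\lambda_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:formula}(ii)]
Lemmas \ref{lm:top} and \ref{lm:rank} give $2c_1^2/n\le\Var\cA\le C/N$, which is the first claim. Now fix $x$ and suppose that $N=O(\log T)$. Then $\rho T+L=O(\log T)$, and $\E\cA\to\cI(x)$ by \eqref{eq:trace}.

We begin with a lower bound for the probability of a deviation. Any nonzero sum $V=\sum_j\lambda_j'(\xi_j^2-1)$ with summable weights satisfies $\E V^4\le15(\E V^2)^2$. H\"older's inequality gives $(\E|V|)^2\ge\E V^2/15$. Since $\E V=0$, it follows that $\PP(V>0)\ge(\E|V|)^2/(4\E V^2)\ge1/60$.

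Represent $\cA$ as $\sum_j\lambda_j\xi_j^2$, and take $n$ from Lemma \ref{lm:rank}. For $0<\epsilon\le\frac12$, let $\tilde\PP$ be the law obtained by changing the variances of $\xi_1,\dots,\xi_n$ to $1+\epsilon$. This raises the mean of $\cA$ by at least $\epsilon c_1$. Thus the event $\Omega_T=\{\cA\ge\E\cA+\epsilon c_1\}$ has $\tilde\PP(\Omega_T)\ge1/60$. A Gaussian integral gives $\E(d\tilde\PP/d\PP)^2=(1-\epsilon^2)^{-n/2}\le e^{n\epsilon^2}$. As $n\le C\log T$, we can fix $\epsilon$ so small that the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:dev}
\PP(\Omega_T)\ge60^{-2}e^{-n\epsilon^2}\ge60^{-2}T^{-\frac14}\quad\text{for large }T.
\end{equation}

Next we show that such deviations occur infinitely often. Let $Y^j$ be the vector $Y$ for $T=j^2$. Choose a Lipschitz function $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(r)=0$ for $r^2\le\cI(x)+\epsilon c_1/4$ and $\vartheta(r)=1$ for $r^2\ge\cI(x)+\epsilon c_1/2$. Put
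\[
S_M=\sum_{j=M}^{2M}\vartheta(\|Y^j\|).
\]
By \eqref{eq:dev}, $\E S_M\ge cM^{1/2}$ for large $M$. If $(z,k)$ and $(\tilde z,\tilde k)$ belong to two different windows in this sum and $M$ is large, then $|k\pm\tilde k|\ge M$ and $\tilde k|z-\tilde z|\le C\log M$. The phases in \eqref{eq:corr} thus equal $(k\pm\tilde k)|z-y|$ up to terms whose derivatives are $O(\log M)$. By \eqref{eq:nsp}, both correlations are $O(M^{-2})$. It follows from \eqref{eq:cov} that distinct summands of $S_M$ have covariance $O(M^{-2})$. Hence $\Var S_M\le\E S_M+C$, and Chebyshev's inequality gives $\PP(S_M>0)\to1$. So $S_M>0$ for infinitely many $M$ almost surely, which implies $\limsup_{T\to\infty}\cA\ge\cI(x)+\epsilon c_1/4$.
\end{proof}

\subsection{Unbounded sets of frequencies}

Both of our uniqueness proofs end with the following lemma.

\begin{lemma}\label{lm:moment}
Let $g$ be a distribution supported in $\overline D$, let $V\subset U$ be open and nonempty, and let $\alpha_0,\alpha_1\in\R$ with $\alpha_1\ne0$. If $\langle g,|x-\cdot|^{\alpha_0+j\alpha_1}\rangle=0$ for all $x\in V$ and $j=0,1,2,\dots$, then $g=0$.
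\end{lemma}

\begin{proof}
On a compact interval of $(0,\infty)$, polynomials in $r^{\alpha_1}$ approximate $r^{-\alpha_0}e^{-r^2}$ in every $C^n$ norm. Hence $g*e^{-|\cdot|^2}$ vanishes in $V$. This function is real analytic, so it vanishes in $\R^d$. Taking the Fourier transform gives $g=0$.
\end{proof}

\begin{theorem}\label{tm:unbounded}
If $\cK$ is unbounded, then statement (ii) of Theorem \ref{tm:main} holds.
\end{theorem}

\begin{proof}
Take $L=0$, $T=k$, and $\rho=k^{-1/2}$ in \eqref{eq:rate}. Then $N\ge k^{1/2}$, and \eqref{eq:single} follows. Fix $k_j\in\cK$ with $k_j\to\infty$. For $x\in U$ and large $j$, the cube $x+k_j^{-1/2}B$ lies in $U$, so $E_j(x)=\int_B|u(x+k_j^{-1/2}s;k_j)|^2ds$ can be computed from the data. Since $\cI>0$, almost surely
\[
m=d-7-\lim_{j\to\infty}\frac{\log E_j(x)}{\log k_j},\qquad\cI(x)=\lim_{j\to\infty}k_j^{m+7-d}E_j(x)\quad\text{for all }x\in U.
\]

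It remains to check that $\cI|_U$ determines $\mu$. If two strengths give the same $\cI|_U$, their difference $g$ satisfies $\langle g,|x-\cdot|^{1-d}\rangle=0$ in $U$. We have
\[
\Delta r^{1-d-2j}=(d-1+2j)(2j+1)r^{-1-d-2j}.
\]
Applying $\Delta_x$ repeatedly gives $\langle g,|x-\cdot|^{1-d-2j}\rangle=0$ for all $j\ge0$. By Lemma \ref{lm:moment}, $g=0$.
\end{proof}

\subsection{Bounded infinite sets of frequencies}

In this case the loss of the phase costs only a global sign. The statement is deterministic.

\begin{theorem}\label{tm:phase}
Let $f$ and $\tilde f$ be real distributions supported in $\overline D$, with fields $u$ and $\tilde u$. If $\cK$ is bounded and infinite and $|u|=|\tilde u|$ on $U\times\cK$, then $f=\tilde f$ or $f=-\tilde f$.
\end{theorem}

\begin{proof}
Fix $x\in U$. Define the real numbers $M_n(x)=\langle f,|x-\cdot|^{n+2-d}\rangle$, which grow at most exponentially in $n$, and the entire functions
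\[
F_l(k)=\sum_{n\equiv l\ ({\rm mod}\ 4)}e_nM_n(x)k^n,\qquad l=1,2,3.
\]
We claim that
\begin{equation}\label{eq:log}
4k^4|u(x;k)|^2=P_0(k)+P_1(k)\log k+P_2(k)\log^2k,\qquad k>0,
\end{equation}
with entire functions $P_0,P_1,P_2$ that determine $F_2^2$.

Let $d$ be odd. For $n\equiv0,1,2,3$ modulo $4$, the factor $(-\ii)^n-1$ equals $0$, $-1-\ii$, $-2$, $-1+\ii$, respectively. By \eqref{eq:Phi} and \eqref{eq:series},
\[
-2k^2u=(F_1+2F_2+F_3)+\ii(F_1-F_3).
\]
Thus \eqref{eq:log} holds with $P_1=P_2=0$ and
\[
P_0=4F_2^2+4F_2F_3+2(F_1^2+F_3^2)+4F_1F_2.
\]
The four terms contain only powers $k^n$ with $n\equiv0,1,2,3$, respectively. Hence $F_2^2$ can be read off from the Taylor series of $P_0$.

Let $d$ be even. Then $e_n=0$ for odd $n$, and the same formulas give $2k^2u=-2F_2\log k+H(k)$ with an entire function $H$. Since $F_2$ is real on the real axis, \eqref{eq:log} holds with $P_2=4F_2^2$. This proves the claim.

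Next, a function of the form \eqref{eq:log} that vanishes on $\cK$ has $P_0=P_1=P_2=0$. Indeed, either $\cK$ accumulates at $0$, or the function vanishes on $(0,\infty)$ by analyticity. In both cases it vanishes along a sequence tending to $0$. Suppose that some $P_l$ is nonzero, and divide by the lowest power of $k$ that occurs in $P_0,P_1,P_2$. The result is a nonzero polynomial in $\log k$ plus $O(k\log^2k)$. It has no zeros for small $k$, which is a contradiction.

Applying this to $4k^4(|u|^2-|\tilde u|^2)$ gives $F_2^2=\tilde F_2^2$. Both functions are entire, so $F_2\equiv\tilde F_2$ or $F_2\equiv-\tilde F_2$. In view of \eqref{eq:en}, the relatively closed sets
\[
U_\pm=\{x\in U:M_n(x)=\pm\tilde M_n(x)\text{ for all }n=4d+2+4j,\ j\ge0\}
\]
cover $U$. One of them has an interior point. Lemma \ref{lm:moment} with $\alpha_0=3d+4$ and $\alpha_1=4$ then shows that $f-\tilde f=0$ or $f+\tilde f=0$.
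\end{proof}

\begin{theorem}\label{tm:aniso}
Let $\cK$ have a bounded infinite subset. There is a map, depending only on $D$, $U$, and $\cK$, which sends $|u|$ on $U\times\cK$ to $(m,a)$ almost surely for every $f$ satisfying Assumption \ref{as:f}.
\end{theorem}

\begin{proof}
By Theorem \ref{tm:phase}, the data determine $\pm f$. They therefore determine $|\Phi_k*(\vartheta f)|$ outside $\overline D$ for all $k>0$ and all real $\vartheta\in C_0^\infty(\R^d)$. Let $V$ be an open spherical shell that encloses $\overline D$ at a positive distance. For each $y\in D$, the vectors $\theta(x,y)$ with $x\in V$ fill $\mathbb S^{d-1}$. In particular, $\sup_V\cI>0$. Apply Theorem \ref{tm:formula}(i) in $V$ with $\rho=0$ and $L=T$. Almost surely, $m$ is the only real number $m'$ for which
\[
\sup_{x\in V}\frac1T\int_T^{2T}k^{m'+7-d}|u(x;k)|^2dk
\]
has a finite positive limit as $T\to\infty$.

The field $\vartheta f$ has covariance $\vartheta\cQ\vartheta$, so Theorem \ref{tm:formula}(i) applies to it with $\vartheta^2a$ in place of $a$. For any fixed countable family of functions $\vartheta$, we thus obtain almost surely all the integrals
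\[
\int_D\vartheta(y)^2a(y,\theta(x,y))|x-y|^{1-d}dy,\qquad x\in V.
\]
Let $\vartheta^2$ run through an approximate identity at each point of $D\cap\mathbb Q^d$. This gives $a$ on $(D\cap\mathbb Q^d)\times\mathbb S^{d-1}$, and hence everywhere by continuity.
\end{proof}

\begin{remark}\label{rk:sparse}
Theorem \ref{tm:phase} fails for $\cK=\{2^j:j\ge1\}$, even if the phase is measured. The Taylor coefficients of $\prod_{j\ge1}(1-16^{-j}z)=\sum_nq_nz^n$ satisfy $|q_n|\le C4^{-n^2}$, and this remains true if one factor is omitted. Take a real nonzero $w\in C_0^\infty(D)$ with $|\partial^\alpha w|\le C^{|\alpha|+1}(|\alpha|!)^2$. Then $g=\sum_nq_n\Delta^{2n}w$ converges in $C_0^\infty(D)$ and has a nonzero Fourier transform. It belongs to $(\Delta^2-k^4)C_0^\infty(D)$ for every $k\in\cK$, so its field vanishes outside $D$ at all these frequencies. Theorem \ref{tm:unbounded} applies to this set nevertheless.
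\end{remark}

\subsection{Finite sets of frequencies}

At finitely many frequencies, every source radiates the same exterior field as a smooth one.

\begin{lemma}\label{lm:S}
Let $\cK$ be finite, let $G\subset D$ be compact, and let $\zeta\in C_0^\infty(D)$ be real and equal to one near $G$. There is an operator $\mathcal S$ with a real kernel in $C_0^\infty(D\times D)$ such that, for every distribution $g$ supported in $G$, $\supp\mathcal Sg\subset\supp\nabla\zeta$ and
\[
\Phi_k*(g-\mathcal Sg)=0\quad\text{outside }\supp\zeta,\qquad k\in\cK.
\]
\end{lemma}

\begin{proof}
The operator $P=\prod_{k\in\cK}(\Delta^2-k^4)$ is elliptic with real constant coefficients. It therefore has a real fundamental solution $\mathcal E$ that is smooth away from the origin. Set
\[
\mathcal Sg:=g-P\big(\zeta(\mathcal E*g)\big)=-[P,\zeta](\mathcal E*g).
\]
The coefficients of $[P,\zeta]$ are supported in $\supp\nabla\zeta$, which is disjoint from $G$. After we insert in front of $g$ a cutoff that equals one near $G$ and is supported close to $G$, the last expression has a kernel of the stated type. For $k\in\cK$, the distribution $g-\mathcal Sg$ has the form $(\Delta^2-k^4)w$ with $\supp w\subset\supp\zeta$, and its convolution with $\Phi_k$ is $w$.
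\end{proof}

\begin{theorem}\label{tm:finite}
Let $\cK$ be finite. For every $m\in\R$ and every nonnegative $\mu\in C_0^\infty(D)$ with $\mu\not\equiv0$, there is a microlocally isotropic source of order $-m$ and strength $\mu$ whose field vanishes outside $D$ for all $k\in\cK$. Its covariance is a classical pseudo-differential operator.
\end{theorem}

\begin{proof}
Let $\dot W$ be the white noise, and let $\chi_0\in C_0^\infty(D)$ be real and equal to one on $\supp\mu$. The field $g=\chi_0(I-\Delta)^{-m/4}(\sqrt\mu\dot W)$ has the covariance
\[
\chi_0(I-\Delta)^{-\frac m4}\mu(I-\Delta)^{-\frac m4}\chi_0,
\]
which is classical with principal symbol $\mu(y)|\xi|^{-m}$. Apply Lemma \ref{lm:S} with $G=\supp\chi_0$, and put $f=g-\mathcal Sg$. The covariances of $f$ and $g$ differ by an operator with a smooth compactly supported kernel. Hence $f$ has all the required properties.
\end{proof}

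\begin{proof}[Proof of Theorem \ref{tm:main}]
Theorems \ref{tm:unbounded} and \ref{tm:aniso} show that (i) implies (ii). If $\cK$ is finite, then by Theorem \ref{tm:finite} every pair $(m,\mu)$ is compatible with zero data, so (ii) fails. The last assertion follows from Theorems \ref{tm:phase} and \ref{tm:aniso}.
\end{proof}

\section{The white noise case}\label{sec:white}

The sources in Theorem \ref{tm:finite} use the freedom in the smoothing part of the covariance. The model $f=\sqrt\mu\dot W$ has no such freedom, and for it the ensemble correlations at a single frequency can be used to recover $\mu$ \cite{LLL24}. One realization at finitely many frequencies still does not suffice, even when the complex field is known in the whole exterior of $D$.

\begin{theorem}\label{tm:white}
Let $\cK$ be finite and $G\subset D$ be compact. Let $\mu_1,\mu_2\in C_0^\infty(D)$ be nonnegative, with $\mu_1=\mu_2$ outside $G$ and $\mu_1>0$ on $\partial G$. Let $u_j$ be the field of $\sqrt{\mu_j}\dot W$. Then the laws of $(u_j(\cdot;k))_{k\in\cK}$, $j=1,2$, on $C(\R^d\setminus\overline D)^{\cK}$ are mutually absolutely continuous. In particular, if $\mu_1\ne\mu_2$, no measurable function of these data equals the true strength almost surely in both cases.
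\end{theorem}

\begin{proof}
Write $\sqrt{\mu_j}\dot W=f_0+g_j$, where $f_0=\mathbf 1_{D\setminus G}\sqrt{\mu_1}\dot W$ and $g_j=\mathbf 1_G\sqrt{\mu_j}\dot W$ are independent. The set $G\cup\{\mu_1>0\}$ is open, so we can choose $\zeta$ in Lemma \ref{lm:S} with support in it. The sources $f_0+g_j$ and $f_0+\mathcal Sg_j$ produce the same data.

Each realization of $\mathcal Sg_j$ is smooth and has compact support in $\{\mu_1>0\}\setminus G$. It therefore equals $\mathbf 1_{D\setminus G}\sqrt{\mu_1}\,w$ for some real $w\in L^2(\R^d)$. By the Cameron--Martin theorem \cite[Section 2.4]{B98}, the laws of $\dot W+w$ and $\dot W$ have the same null sets for every fixed such $w$. Hence the conditional law of $f_0+\mathcal Sg_j$ given $g_j$ has the same null sets as the law of $f_0$. By Fubini's theorem, so does the unconditional law. For both $j$, the law of the data is thus equivalent to the law of the data produced by $f_0$ alone.
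\end{proof}

\section{Conclusion}\label{sec:co}

One realization of the magnitude of a biharmonic wave determines the order and the strength of a microlocally isotropic Gaussian source exactly when infinitely many frequencies are measured. At high frequencies, the fluctuation of the averaged intensity is governed by the single number $N=(1+\rho T)^{d-1}(1+L)$, so spatial aperture can take the place of bandwidth. For $\rho\to0$, almost sure convergence holds if $N/\log T\to\infty$ and fails if $N=O(\log T)$.

The rate \eqref{eq:rate} concerns $\cI$. The passage from $\cI$ to $\mu$ and the phase retrieval in Theorem \ref{tm:phase} use analytic continuation, and we have not proved stability estimates for these steps. We also leave open which unbounded discrete sets of frequencies determine an anisotropic principal symbol.

\begin{thebibliography}{99}

\bibitem{AS92}
M. Abramowitz and I. A. Stegun, editors, Handbook of Mathematical Functions, Dover, New York, 1992.

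\bibitem{AT07}
R. J. Adler and J. E. Taylor, Random Fields and Geometry, Springer, New York, 2007.

\bibitem{BC77}
N. Bleistein and J. K. Cohen, Nonuniqueness in the inverse source problem in acoustics and electromagnetics, J. Math. Phys., 18 (1977), 194--201.

\bibitem{B98}
V. I. Bogachev, Gaussian Measures, American Mathematical Society, Providence, RI, 1998.

\bibitem{CHL19}
P. Caro, T. Helin, and M. Lassas, Inverse scattering for a random potential, Anal. Appl., 17 (2019), 513--567.

\bibitem{CGZ24}
Y. Chang, Y. Guo, and Y. Zhao, Inverse source problem of the biharmonic equation from multi-frequency phaseless data, arXiv:2401.02769.

\bibitem{ER70}
P. Erd\H os and A. R\'enyi, On a new law of large numbers, J. Analyse Math., 23 (1970), 103--111.

\bibitem{FG26}
Z. Fei and J. Garnier, Passive imaging with ambient noise under wave speed mismatch: mathematical analysis and wave speed estimation, arXiv:2602.15623.

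\bibitem{G07}
J. W. Goodman, Speckle Phenomena in Optics: Theory and Applications, Roberts and Company, 2007.

\bibitem{H90}
L. H\"ormander, The Analysis of Linear Partial Differential Operators I, second edition, Springer, Berlin, 1990.

\bibitem{LPS08}
M. Lassas, L. P\"aiv\"arinta, and E. Saksman, Inverse scattering problem for a two dimensional random potential, Comm. Math. Phys., 279 (2008), 669--703.

\bibitem{LM00}
B. Laurent and P. Massart, Adaptive estimation of a quadratic functional by model selection, Ann. Statist., 28 (2000), 1302--1338.

\bibitem{LHL20}
J. Li, T. Helin, and P. Li, Inverse random source problems for time-harmonic acoustic and elastic waves, Comm. Partial Differential Equations, 45 (2020), 1335--1380.

\bibitem{LLW22}
J. Li, P. Li, and X. Wang, Inverse source problems for the stochastic wave equations: far-field patterns, SIAM J. Appl. Math., 82 (2022), 1113--1134.

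\bibitem{LLM21}
J. Li, H. Liu, and S. Ma, Determining a random Schr\"odinger operator: both potential and source are random, Comm. Math. Phys., 381 (2021), 527--556.

\bibitem{LL26}
P. Li and Z. Li, An inverse random source problem for the fractional Helmholtz equation, arXiv:2602.19559.

\bibitem{LLL24}
P. Li, Z. Li, and Y. Liang, Stability for inverse random source problems of the polyharmonic wave equation, arXiv:2410.10016.

\bibitem{LLiW24}
P. Li, Y. Liang, and X. Wang, Stability estimates of inverse random source problems for the wave equations by using correlation-based data, arXiv:2410.07938.

\bibitem{LW22}
P. Li and X. Wang, An inverse random source problem for the biharmonic wave equation, arXiv:2106.12642.

\bibitem{MH26}
P. Mickan and T. Hohage, H\"older-logarithmic stability and convergence rates for an inverse random source problem, arXiv:2602.20822.

\bibitem{QXZ26}
D. Qiu, X. Xu, and Y. Zhao, Stochastic inverse source problem in inhomogeneous media: far-field statistics, arXiv:2611.18070.

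\bibitem{WXZ24}
T. Wang, X. Xu, and Y. Zhao, Stability for an inverse random source problem of the biharmonic Schr\"odinger equation, arXiv:2412.16836.

\bibitem{WXZ25}
T. Wang, X. Xu, and Y. Zhao, Stability for the inverse random potential scattering problem, arXiv:2512.21814.

\end{thebibliography}
\end{document}
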